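\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\av}[1]{\langle #1 \rangle}
\renewcommand{\epsilon}{\varepsilon}
\title{Generic blow-up and sharp asymptotics for non-local curvature flows of closed plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the area-preserving flow, the length-preserving flow and the Jiang--Pan flow of closed plane curves with rotation number $n\ge1$. Nagasawa and Nakamura proved, for curves of positive area, that a negative isoperimetric deficit forces blow-up and that global solutions converge to $n$-fold circles. We show that the initial curves of global solutions form an embedded submanifold of codimension exactly $2n-2$. For $n\ge2$, an open and dense set of curves therefore blows up in finite time. For $n=1$ we find an open set of simple curves which blow up; for the area-preserving flow this proves a conjecture of Mayer. We also determine the leading term of every global solution, with no assumption on the sign of the area. As a consequence, every non-circular curve with fewer than $2n+2$ vertices blows up, and this number is optimal.
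\\
MSC2020: 53E10, 35B44, 35B40, 37L10
\end{abstract}

\section{Introduction}

This paper asks which closed plane curves can be evolved for all time by a non-local curvature flow. We identify $\mathbb{R}^2$ with $\mathbb{C}$. For a closed immersed curve $f=f_1+if_2$ of length $L$, let $s$ be the arc length, $\nu=i\partial_sf$ the unit normal, and $\kappa=\partial_s^2f\cdot\nu$ the curvature. The signed area, the rotation number and the deviation of the curvature are
\[
 A=-\frac12\int_0^Lf\cdot\nu\,ds,\qquad
 n=\frac1{2\pi}\int_0^L\kappa\,ds,\qquad
 \tilde\kappa=\kappa-\frac{2\pi n}L .
\]
The curves move by the law
\begin{equation}\label{flow}
 \partial_tf\cdot\nu=\tilde\kappa-\frac gL ,
\end{equation}
with one of the following non-local terms.
\begin{itemize}
\item[(AP)] $g=0$. This flow preserves $A$.
\item[(LP)] $\displaystyle g=\frac L{2\pi n}\int_0^L\tilde\kappa^2ds$. This flow preserves $L$.
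\item[(JP)] $\displaystyle g=\frac{L^2}{2A}-2\pi n$. This is the flow of Jiang and Pan, defined for $A\ne0$.
\end{itemize}
We assume $n\ge1$ throughout. A smooth initial curve generates a smooth solution on a maximal interval $[0,T)$, unique up to reparametrization. The solution is \emph{global} if $T=\infty$, and it \emph{blows up} otherwise.

When $n=1$, convex curves give global solutions converging to circles; see Gage \cite{G} for (AP), Ma--Zhu \cite{MZ} for (LP), and Jiang--Pan \cite{JP} for (JP). Gage observed that a simple curve may develop self-intersections under (AP). On numerical evidence, Mayer \cite{May} conjectured that some simple curves blow up. We know of no earlier proof of this conjecture. In the opposite direction, Dittberner \cite{D} proved that (AP) has a global solution if the initial curve is simple and
\begin{equation}\label{turning}
 \int_\Gamma\kappa\,ds\ge-\pi\quad\text{for every subarc }\Gamma .
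\end{equation}
This covers all star-shaped curves \cite{GZZ}.

For general $n$, the basic quantity is the isoperimetric deficit
\[
 I_{-1}=1-\frac{4\pi nA}{L^2}.
\]
Escher--Ito \cite{EI} showed that (AP) blows up if $A(0)<0$ or $I_{-1}(0)<0$. Nagasawa--Nakamura \cite{NN} treated the three flows together under the assumption $A(0)>0$. Their two main theorems state that $I_{-1}(0)<0$ implies blow-up, with a bound for $T$, and that global solutions converge to $n$-fold circles at some exponential rate. For (AP), Miura \cite{Mi} removed the assumption on the area and obtained $\tilde\kappa=O(e^{-\pi^2t/L(0)^2})$. He also pointed out that every triple $(L,A,n)$ with $L^2\ge4\pi nA>0$ is realized by a global solution, so that no further blow-up criterion for (AP) can depend on these three numbers alone.

Non-trivial global solutions with $n\ge2$ have been constructed under rotational symmetry \cite{WK,WLC,STW,Mi}. Blow-up criteria for locally convex curves are given in \cite{WLC,STW}. Recently Ye--Wang \cite{YW} studied the type of the singularities of such curves, and gave blow-up examples close to the stationary curve for anisotropic versions of (AP). They also report a sufficient condition of Lippoth (2025) for blow-up of immersed curves with $n=1$ and $A>0$ under (AP); we have not seen that work.

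Here we describe the set of all global solutions, without convexity, symmetry or smallness assumptions. Each of our three results holds for all three flows.

The first, Theorem \ref{thm:generic}, says that the initial curves of global solutions form a connected embedded submanifold of codimension $2n-2$. Hence, \emph{for $n\ge2$, blow-up occurs on an open and dense set of initial curves}, and not only in the regions $I_{-1}<0$ and $A\le0$.

The second, Theorem \ref{thm:simple}, concerns $n=1$, where $I_{-1}$ is never negative. It gives an open set of \emph{simple} curves, with $I_{-1}$ as small as we like, which blow up. This proves Mayer's conjecture. It also shows that the constant $-\pi$ in \eqref{turning} is sharp for global existence; its sharpness for the preservation of embeddedness was shown in \cite{D}.

The third, Theorem \ref{thm:asymptotics}, sharpens the convergence theorems of \cite{NN,Mi}. Every non-stationary global solution converges to an $n$-fold circle of some length $L_\infty$, and in a constant-speed parameter $x\in\mathbb{R}/2\pi\mathbb{Z}$,
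\[
 \tilde\kappa=e^{-\lambda t}\{\alpha\cos m(x-x_0)+o(1)\},\qquad
 \lambda=\frac{4\pi^2(m^2-n^2)}{L_\infty^2},
\]
where $\alpha>0$ and $m\ge n+1$ is an integer. Every such $m$ occurs, and $2m$ is at most the number of vertices of the initial curve. This yields an explicit blow-up criterion in terms of vertices, Corollary \ref{cor:vertices}.

We take the Fourier expression of $I_{-1}$ and its monotonicity from \cite{NN}. The description of a moving curve by its tangent angle and its length is well known, see \cite{HLS}. Stable manifolds for the curve shortening flow were constructed by Epstein--Weinstein \cite{EW}, and the method of extending a local stable manifold by backward uniqueness for the adjoint equation is found in Henry \cite{H}. What makes these tools decisive here is that $I_{-1}\ge0$ along global solutions. This prevents a global solution from leaving a neighbourhood of the circle and returning later.

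In \S~\ref{sec:prelim} we reduce the flows to a semilinear equation and characterize the global solutions. The two blow-up theorems are proved in \S~\ref{sec:blowup}, and the asymptotic formula in \S~\ref{sec:global}.

\begin{rem}
The case $n\le-1$ follows by reversing the orientation. If $n=0$, then (LP) is not defined, while the other two flows satisfy $dL^2/dt=-2L\int_0^L\kappa^2ds\le-8\pi^2$ by Fenchel's theorem and so always blow up.
\end{rem}

\section{Preliminaries}\label{sec:prelim}

Let $\T=\mathbb{R}/2\pi\mathbb{Z}$, let $\av{\cdot}$ denote the mean over $\T$, and put $\hat w(j)=\av{we^{-ijx}}$. We write $H^r$ for the Sobolev space of real functions on $\T$ \emph{with mean zero}, with
\[
 \|w\|_r^2=\sum_{j\ne0}|j|^{2r}|\hat w(j)|^2,\qquad \|w\|=\|w\|_0 .
\]
The primitive of $w$ with mean zero is $\partial^{-1}w$. We shall use
\[
 \|w\|\le\|w\|_1,\qquad \|w\|_1^2\le\|w\|\|w\|_2,\qquad \|w\|_{L^\infty}^2\le C\|w\|\|w\|_1 .
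\]
Constants may depend on $n$.

\subsection{Estimates for closed curves}

Parametrize a closed curve on $\T$ with constant speed $\ell=L/2\pi$, and write $f_x=\ell e^{i\theta}$. We call
\[
 w=\ell\tilde\kappa=\theta_x-n
\]
the \emph{shape} of the curve. It determines the parametrized curve up to an orientation-preserving similarity, and $w=0$ corresponds to the $n$-fold circles. For an arbitrary $w\in H^1$ we set
\begin{gather*}
 E(w)=\exp\{i(nx+\partial^{-1}w)\}=\sum_{j\in\mathbb{Z}}c_je^{ijx},\\
 Z(w)=c_0,\qquad Q(w)=-\frac1n\sum_{j\ne0}\frac{(j-n)^2}j|c_j|^2 .
\end{gather*}
The numbers $(j-n)c_j$ are the Fourier coefficients of $wE(w)$. Thus $Q$ is a bounded quadratic form in $wE(w)\in L^2$, and
\begin{equation}\label{Qbound}
 n|Q(w)|\le\|w\|^2 .
\end{equation}
Both $Z$ and $Q$ are smooth on $H^1$, and their derivatives of each order are bounded on bounded sets. The shapes of closed curves of class $W^{3,2}$ with rotation number $n$ are exactly the elements of
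\[
 \cM=\{w\in H^1 \mid Z(w)=0\}.
\]

\begin{lem}\label{lem:M}
The map $dZ(w):H^1\to\mathbb{C}$ is onto for every $w$. Hence $\cM$ is a smooth submanifold of $H^1$ of codimension $2$.
\end{lem}

\begin{proof}
Put $\theta=nx+\partial^{-1}w$. Then $dZ(w)z=\av{ie^{i\theta}\partial^{-1}z}$. If this map is not onto, then for some constant $\theta_0$ the function $\sin(\theta-\theta_0)$ is orthogonal to all smooth functions with mean zero, and so it is constant. This is impossible, since $\theta$ increases by $2\pi n$ over a period.
\end{proof}

The next lemma and \eqref{Qbound} restate \cite[Lemmas 2.3--2.5]{NN}.

\begin{lem}\label{lem:Q}
If $w\in\cM$, then $Q(w)=I_{-1}\ge1-n$.
\end{lem}

\begin{proof}
We have $c_0=0$, $\sum|c_j|^2=1$, $\sum(j-n)|c_j|^2=\av{w}=0$, and $A=\pi\ell^2\sum_{j\ne0}|c_j|^2/j$. Therefore $A\le\pi\ell^2$, which is the stated inequality, and
\[
 I_{-1}=\sum_{j\ne0}\frac{j-n}j|c_j|^2
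 =\sum_{j\ne0}\left(\frac{j-n}j-\frac{j-n}n\right)|c_j|^2=Q(w).\qedhere
\]
\end{proof}

\subsection{Estimates along the flows}\label{sec:flows}

In terms of the shape, $g=2\pi\gamma(w)$, where
\[
 \gamma=0\ \text{ for (AP)},\qquad
 \gamma=\frac{\|w\|^2}n\ \text{ for (LP)},\qquad
 \gamma=\frac{nQ}{1-Q}\ \text{ for (JP)}.
\]
The function $\gamma$ is smooth on the open set $\cO$, where $\cO=H^1$ for (AP) and (LP), and $\cO=\{Q\ne1\}$ for (JP). By \eqref{Qbound},
\begin{equation}\label{gamma}
 |Q|\le\tfrac14,\quad |\gamma|\le2\|w\|^2\qquad\text{if }\|w\|\le\tfrac12 .
\end{equation}

Let $f$ be a solution of \eqref{flow}, parametrized with constant speed at each time. Put
\[
 \tau=\int_0^t\ell^{-2}dt,\qquad k=n+w,\qquad v=w-\gamma,\qquad
 \mu=\av{kv}=\|w\|^2-n\gamma .
\]
Then \eqref{flow} means that
\begin{equation}\label{velocity}
 f_\tau=\ell(u+iv)e^{i\theta}
\end{equation}
for some real function $u$. By a time-dependent translation of $x$ we arrange that $\av{u}=0$. We compare $\partial_\tau(\ell e^{i\theta})$ with
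\begin{equation}\label{compatibility}
 \partial_x\{\ell(u+iv)e^{i\theta}\}=\ell\{u_x-kv+i(w_x+ku)\}e^{i\theta}
\end{equation}
and obtain
\begin{equation}\label{system}
 \begin{gathered}
 \ell_\tau=-\mu\ell,\qquad \theta_\tau=\theta_{xx}+u\theta_x,\\
 u_x=kv-\mu=(n-\gamma)w+w^2-\|w\|^2 .
 \end{gathered}
\end{equation}
The last relation defines $u=u(w)$ for every $w\in\cO$. The shape therefore solves
\begin{equation}\label{E}
 w_\tau=w_{xx}+F(w),\qquad F(w)=\partial_x\{(n+w)u(w)\}.
\end{equation}
The map $F:\cO\to H^0$ is smooth. Write $F(w)=n^2w+N(w)$, so that $N(w)=n(w^2-\|w\|^2-\gamma w)+(wu)_x$. On the ball $\|w\|_1\le\frac12$ the derivatives of $N$ of each order are bounded, and
\begin{equation}\label{N}
 \|N(w)\|\le C\|w\|_1^2 .
\end{equation}

The theory of semilinear parabolic equations \cite[\S\S~3.3--3.4]{H} gives the following facts. Each $w_0\in\cO$ generates a unique maximal solution $w(\tau)=S_\tau w_0\in\cO$ of \eqref{E}, which is continuous in $H^1$ on an interval $[0,\tau_*)$. Each $S_\tau$ is a smooth map defined on an open subset of $H^1$, and its derivative is the solution operator of the linearized equation. Moreover, for real $r\ge1$,
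\[
 \|F(w)\|_{r-1}\le C_r(1+|\gamma|+\|w\|_r)^3,\qquad
 \|e^{\tau\partial_x^2}z\|_{r+\frac12}\le C\tau^{-\frac34}\|z\|_{r-1}.
\]
Repeated use of Duhamel's formula shows that $w$ is smooth for $\tau>0$, and for $\tau\ge0$ if $w_0$ is smooth. It also shows that
\begin{equation}\label{smoothing}
 \sup_{\tau\ge1}\|w(\tau)\|_r<\infty\ \text{ for all }r,
 \qquad\text{if }\tau_*=\infty\text{ and }\|w(\tau)\|_1\to0 .
\end{equation}

Conversely, let $w$ solve \eqref{E} with $w_0\in\cO$, not necessarily in $\cM$. Define $\ell>0$ and $\theta=nx+\partial^{-1}w+\vartheta(\tau)$ by solving $\ell_\tau=-\mu\ell$ and $\vartheta_\tau=\av{ku}$. Then \eqref{system} holds, so $\partial_\tau(\ell e^{i\theta})$ is equal to \eqref{compatibility}. Taking the mean, we find that
\begin{equation}\label{closing}
 \ell\,|Z(w)|\ \text{ is independent of }\tau .
\end{equation}
If $w_0\in\cM$, we integrate \eqref{velocity} in $\tau$, starting from a closed curve with $f_x=\ell e^{i\theta}$. This relation persists, and we get a solution of \eqref{flow} with shape $w$. Thus the two problems are equivalent, and $T=\int_0^{\tau_*}\ell^2d\tau$. The set we want to describe is
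\[
 \cG=\{w_0\in\cM\cap\cO \mid T=\infty\}.
\]

We first record the monotonicity formulas of \cite[\S~2.2]{NN} in our variables.

\begin{lem}\label{lem:monotone}
Let $w_0\in\cM\cap\cO$. Then
\begin{gather}
 \frac d{dt}(\ell^2Q)=-2\|w\|^2, \label{deficit}\\
 \frac{dQ}{d\tau}\le-2\min\{1,1-Q\}\|w\|^2\quad\text{whenever }Q<1. \label{Qdecay}
\end{gather}
\end{lem}

\begin{proof}
We have $\ell^2Q=\ell^2-nA/\pi$, $d\ell^2/dt=-2\mu$ and $dA/dt=g=2\pi\gamma$. This gives \eqref{deficit}, and hence $Q_\tau=-2\|w\|^2+2\mu Q$. For (LP) we have $\mu=0$. For the other two flows, $Q_\tau=-2(1-Q)\|w\|^2-2n\gamma Q$, and $\gamma Q\ge0$ when $Q<1$.
\end{proof}

The next proposition is the basis of Theorems \ref{thm:generic} and \ref{thm:asymptotics}. The passage from integrability to smallness of $\|w\|$ in its proof follows \cite{NN,Mi}.

\begin{prop}\label{prop:global}
\begin{enumerate}
\item[\rm(i)] An element $w_0\in\cO$ belongs to $\cG$ if and only if $\tau_*=\infty$ and $\|w(\tau)\|_1$ decays exponentially. In particular, whenever $S_\tau w_0$ is defined, $w_0\in\cG$ if and only if $S_\tau w_0\in\cG$.
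\item[\rm(ii)] There are $\epsilon_0>0$, $C_0>0$ and $\omega\in(0,1)$, depending only on $n$, such that $w_0\in\cG$ and $\|w_0\|_1\le\epsilon_0$ imply
\[
 \|w(\tau)\|_1\le C_0e^{-\omega\tau}\|w_0\|_1\qquad(\tau\ge0).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $w$ decays exponentially. Then $\mu$ is integrable by \eqref{gamma}, so $\ell$ has a positive limit. Since $Z(0)=0$, \eqref{closing} gives $w_0\in\cM$, and $T=\int_0^\infty\ell^2d\tau=\infty$.

From now on let $w_0\in\cG$. If $Q\ge1$ at all times, then $\|w\|\ge1$ by \eqref{Qbound}, and \eqref{deficit} makes $\ell^2Q$ negative for large $t$, which is absurd. Hence $Q<1$ at some time $\tau_0$. After $\tau_0$ the function $Q$ is non-increasing, and it is bounded below by Lemma \ref{lem:Q}. Thus \eqref{Qdecay} yields
\[
 \int_0^{\tau_*}\|w\|^2d\tau<\infty .
\]
After $\tau_0$ we also have $1-Q\ge1-Q(\tau_0)>0$, so $|\gamma|$ and $|\mu|$ are bounded by a multiple of $\|w\|^2$. Therefore $\ell$ is bounded, and $T=\infty$ forces $\tau_*=\infty$. By \eqref{Qbound}, $\ell^2Q$ tends to zero along a sequence of times tending to infinity. As $\ell^2Q$ is non-increasing,
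\begin{equation}\label{Qpositive}
 Q\ge0\quad\text{for all }\tau\ge0 .
\end{equation}

We now prove (ii). While $\|w\|_1\le\frac12$, \eqref{E}, \eqref{N} and interpolation give
\[
 \frac d{d\tau}\|w\|_1^2\le-\|w\|_2^2+\|F(w)\|^2
 \le-\|w\|_2^2+C\|w\|_1^2\le-\|w\|_1^2+C_1\|w\|^2
\]
with $C_1=C_1(n)$. Also $Q_\tau\le-\|w\|^2$ by \eqref{gamma} and \eqref{Qdecay}. In view of \eqref{Qpositive} and \eqref{Qbound}, the function $\cE=\|w\|_1^2+C_1Q$ then satisfies
\[
 \|w\|_1^2\le\cE\le(1+C_1)\|w\|_1^2,\qquad
 \frac{d\cE}{d\tau}\le-\|w\|_1^2\le-\frac{\cE}{1+C_1}.
\]
If $(1+C_1)\|w_0\|_1^2<\frac14$, the bound $\|w\|_1<\frac12$ therefore persists, and (ii) follows.

To finish (i), it suffices to show that $\|w\|_1\le\epsilon_0$ at some time. While $\|w\|\le\frac12$, two integrations by parts, \eqref{system} and \eqref{gamma} give
\begin{align*}
 \frac12\frac d{d\tau}\|w\|^2+\|w\|_1^2
 &=\av{(nw+\tfrac12w^2)u_x}\\
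 &\le C(1+\|w\|_{L^\infty}^2)\|w\|^2
 \le\frac12\|w\|_1^2+\frac{C_2}2\|w\|^2 .
\end{align*}
Choose $\tau_1$ with $\|w(\tau_1)\|^2+C_2\int_{\tau_1}^\infty\|w\|^2d\tau<\frac14$. Then $\|w\|<\frac12$ for all $\tau\ge\tau_1$, and $\int_{\tau_1}^\infty\|w\|_1^2d\tau<\frac14$. This proves the claim.
\end{proof}

\subsection{Estimates for linear equations}

We need two known facts. The first is the Dirichlet quotient argument for backward uniqueness, see \cite{BT}; we include the short proof.

\begin{lem}\label{lem:quotient}
Let $J=[0,\tau_1]$ or $[0,\infty)$. Suppose that $y\in L^2_{\rm loc}(J;H^2)$, $y_\tau\in L^2_{\rm loc}(J;H^0)$, $y(0)\ne0$, and
\[
 \|y_\tau-y_{xx}\|\le\beta(\tau)\|y\|_1\quad\text{with }\beta\in L^2(J).
\]
Then $\|y(\tau)\|\ge ce^{-C\tau}$ on $J$ for some $c,C>0$.
\end{lem}

\begin{proof}
As long as $y\ne0$, put $q=\|y\|_1^2/\|y\|^2$, $R=y_\tau-y_{xx}$ and $\zeta=y_{xx}+qy$. Since $\av{\zeta y}=0$,
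\[
 \tfrac12\|y\|^2q_\tau=-\av{\zeta y_\tau}=-\|\zeta\|^2-\av{\zeta R}
 \le\tfrac14\|R\|^2\le\tfrac14\beta^2q\|y\|^2 .
\]
Hence $q\le\bar q:=q(0)\exp(\frac12\int_J\beta^2d\tau)$, and
\[
 \frac d{d\tau}\log\|y\|\ge-q-\beta\sqrt q\ge-\tfrac32\bar q-\tfrac12\beta^2 .
\]
So $y$ never vanishes, and the estimate follows.
\end{proof}

The second is Sturm's theorem, in the form due to Matano \cite{Mat} and Angenent \cite{A}; see also \cite{AF}.

\begin{lem}\label{lem:Sturm}
Let $z\not\equiv0$ be a smooth solution of $z_\tau=z_{xx}+\beta_1z_x+\beta_0z$ on $\T\times[0,\tau_1)$, with smooth coefficients. The number of sign changes of $z(\cdot,\tau)$ is non-increasing on $[0,\tau_1)$. The number of zeros is finite and non-increasing on $(0,\tau_1)$. If $z(\cdot,\tau_0)$ has a multiple zero and $\tau_0>0$, then there are strictly fewer zeros at any time after $\tau_0$ than at any time before $\tau_0$.
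\end{lem}

Lemma \ref{lem:Sturm} applies to $\cos\theta=\partial_sf_1$ and to $w_x=\ell^2\partial_s\kappa$. Indeed, by \eqref{system} and \eqref{E}, both solve such an equation with $\beta_1=u$, where $\beta_0=k^2$ and $\beta_0=k^2+3kv-2\mu$ respectively.

\section{Blow-up solutions}\label{sec:blowup}

\subsection{Generic blow-up}

Let $\cA=\partial_x^2+n^2$. Let $\Pi$ be the orthogonal projection onto the Fourier modes $1\le|j|\le n$, and put $\Pi'=1-\Pi$. The range of $\Pi$ has dimension $2n$. We first describe $\cG$ near the origin by the Lyapunov--Perron method.

\begin{lem}\label{lem:local}
There are an open ball $B\subset H^1$ about $0$ and a smooth submersion $\Xi:B\to\Pi H^1$ such that $\cG\cap B=\Xi^{-1}(0)$.
\end{lem}

\begin{proof}
Let $Y$ be the Banach space of continuous maps $w:[0,\infty)\to H^1$ with $\|w\|_Y=\sup_\tau e^{\omega\tau}\|w(\tau)\|_1<\infty$, where $\omega$ is as in Proposition \ref{prop:global}. Since $(n+1)^2-n^2\ge3$, we have for $\tau>0$
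\begin{equation}\label{semigroup}
 \|e^{\tau\cA}\Pi'z\|_1\le C\tau^{-\frac12}e^{-2\tau}\|z\|,\qquad
 \|e^{-\tau\cA}\Pi z\|_1\le n\|z\| .
\end{equation}
We apply Duhamel's formula to $\Pi'w$ forward from $0$, and to $\Pi w$ backward from infinity. It shows that $w\in Y$ with $\|w\|_Y<\frac12$ solves \eqref{E} with $\Pi'w(0)=\eta$ if and only if
\begin{equation}\label{LP}
 \begin{split}
 w(\tau)=e^{\tau\cA}\eta&+\int_0^\tau e^{(\tau-\tau')\cA}\Pi'N(w(\tau'))\,d\tau'\\
 &-\int_\tau^\infty e^{(\tau-\tau')\cA}\Pi N(w(\tau'))\,d\tau' .
 \end{split}
\end{equation}
By \eqref{semigroup}, \eqref{N} and the bounds on the derivatives of $N$, the right-hand side is a smooth $Y$-valued function of $(\eta,w)$ near the origin of $\Pi'H^1\times Y$. It vanishes at the origin together with its derivative in $w$. The implicit function theorem gives $\delta,\delta'\in(0,\frac12)$ such that, for $\|\eta\|_1<\delta'$, equation \eqref{LP} has exactly one solution $w^\eta$ with $\|w^\eta\|_Y<\delta$. Moreover $\Theta(\eta)=\Pi w^\eta(0)$ is smooth in $\eta$.

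Let $B$ have radius less than $\min\{\delta',\epsilon_0,\delta/C_0\}$, and put
\[
 \Xi(w_0)=\Pi w_0-\Theta(\Pi'w_0).
\]
This is a submersion. If $\Xi(w_0)=0$, then $w_0=w^\eta(0)$ with $\eta=\Pi'w_0$, so $w_0\in\cG$ by Proposition \ref{prop:global} (i). If $w_0\in\cG\cap B$, then its solution satisfies $\|w\|_Y<\delta$ by Proposition \ref{prop:global} (ii). Hence $w=w^\eta$, and $\Xi(w_0)=0$.
\end{proof}

To carry this description back along an arbitrary global solution, we use the following lemma.

\begin{lem}\label{lem:dense}
If $w_0$ is in the domain of $S_{\tau_1}$, where $\tau_1>0$, then $dS_{\tau_1}(w_0):H^1\to H^1$ has dense range.
\end{lem}

\begin{proof}
The operators $G(\tau)=dF(w(\tau))\partial^{-1}$ are bounded on $H^0$ and depend continuously on $\tau\in[0,\tau_1]$. For $z_0\in H^1$, the function $z(\tau)=dS_\tau(w_0)z_0$ solves
\[
 z_\tau=z_{xx}+G(\tau)z_x ,
\]
and $z\in L^2(0,\tau_1;H^2)$, $z_\tau\in L^2(0,\tau_1;H^0)$. If the range is not dense, there is $y_1\in H^0\setminus\{0\}$ such that $\av{z_x(\tau_1)y_1}=0$ for every $z_0$.

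Consider the backward problem
\[
 y_\tau+y_{xx}=G(\tau)^*y_x,\qquad y(\tau_1)=y_1 .
\]
Its bilinear form is bounded on $H^1$ and satisfies G\aa rding's inequality. By Lions' theorem \cite[Chapter 3]{LM} it has a solution $y\in L^2(0,\tau_1;H^1)\cap C([0,\tau_1];H^0)$ with $y_\tau\in L^2(0,\tau_1;H^{-1})$. The function $z_x$ lies in the same class, and the two equations give $\frac d{d\tau}\av{z_xy}=0$. Thus $\av{(z_0)_x\,y(0)}=0$ for all $z_0\in H^1$, that is, $y(0)=0$.

On the other hand, there is $\tau_2<\tau_1$ close to $\tau_1$ with $y(\tau_2)\in H^1\setminus\{0\}$. Since $G^*y_x\in L^2(0,\tau_2;H^0)$, the function $y(\tau_2-\tau)$ has the regularity required in Lemma \ref{lem:quotient}, and it satisfies the inequality there with a constant $\beta$. Hence $y(0)\ne0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:generic}
Let $n\ge1$, and consider any one of {\rm(AP)}, {\rm(LP)}, {\rm(JP)}.
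\begin{enumerate}
\item[\rm(i)] $\cG$ is a connected, smooth, embedded submanifold of $\cM$ of codimension $2n-2$.
\item[\rm(ii)] Let $\mathcal I_n$ be the space of smooth immersions $\T\to\mathbb{C}$ with rotation number $n$ (and with $A\ne0$ in the case of {\rm(JP)}), with the $C^\infty$ topology. If $n\ge2$, then $T<\infty$ for all initial curves in an open and dense subset of $\mathcal I_n$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $w_0\in\cG$. By Proposition \ref{prop:global} (i), $S_{\tau_1}w_0\in B$ for some $\tau_1>0$. The set $\mathcal U=S_{\tau_1}^{-1}(B)$ is an open neighbourhood of $w_0$ in $H^1$. The same proposition and Lemma \ref{lem:local} give
\[
 \cG\cap\mathcal U=(\Xi\circ S_{\tau_1})^{-1}(0).
\]
By Lemma \ref{lem:dense}, the derivative of $\Xi\circ S_{\tau_1}$ at each point of $\mathcal U$ has dense range in the finite-dimensional space $\Pi H^1$, so it is onto. Thus $\cG$ is an embedded submanifold of $H^1$ of codimension $2n$. It is contained in $\cM$, which has codimension $2$. Every point of $\cG$ is joined to $0\in\cG$ by the closure of its orbit, so $\cG$ is connected.

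(ii) Let $\mathcal K\subset\mathcal I_n$ be the set of curves with $T=\infty$. It is the preimage of $\cG$ under the continuous map that reparametrizes a curve with constant speed, keeping $x=0$ fixed, and takes its shape. By (i), $\mathcal K$ is locally closed. A locally closed set without interior points is nowhere dense. It therefore suffices to show that $\mathcal K$ has no interior point.

Let $f\in\mathcal K$ have shape $w_0$. By Lemma \ref{lem:M} there are smooth $z_1,z_2$ whose images under $dZ(w_0)$ form a real basis of $\mathbb{C}$. Correcting smooth approximations by combinations of $z_1$ and $z_2$, we see that smooth functions are dense in $T_{w_0}\cM$. As $n\ge2$, the closed subspace $T_{w_0}\cG$ is proper, so there is a smooth $z\in T_{w_0}\cM\setminus T_{w_0}\cG$. The implicit function theorem gives a path
\[
 w_\epsilon=w_0+\epsilon z+\alpha_1(\epsilon)z_1+\alpha_2(\epsilon)z_2\in\cM,
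 \qquad \alpha_1,\alpha_2=O(\epsilon^2).
\]
It is not tangent to $\cG$, so $w_\epsilon\notin\cG$ for small $\epsilon\ne0$. After suitable similarities and a fixed reparametrization, the curves with shapes $w_\epsilon$ converge to $f$ in $C^\infty$.
\end{proof}

\subsection{Blow-up of simple curves}

In this subsection $n=1$. Theorem \ref{thm:generic} then says that $\cG$ is open in $\cM$. We show that its complement contains an open set of simple curves. The curves bound a disc with a thin cavity, joined to the exterior by a much thinner channel. That the walls of such a channel can cross is Gage's observation \cite{G}, and Mayer \cite{May} saw numerically that a singularity can follow a crossing. The point to be proved is that the cavity cannot escape through the channel.

Fix $d\in(0,\frac1{10})$. Fix smooth functions $\chi_1=\chi_3$ and $\chi_2=\chi_4$ on $\mathbb{R}$ such that $\chi_1=0$ on $[0,\infty)$, $\chi_2=0$ on $(-\infty,d]$, and $0<\chi_j'\le1$ outside these half-lines. For positive constants $b$ and $c_*$ we consider the following conditions on a smooth curve with rotation number one.
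\begin{itemize}
\item[(C1)] $\partial_sf_1$ has exactly four zeros $p_1,p_2,p_3,p_4$, in cyclic order, and they are simple. Moreover $\partial_sf_2(p_1)=1$, $f_1<0$ at $p_1$ and $p_3$, and $f_1>d$ at $p_2$ and $p_4$.
\end{itemize}
Let $\Gamma_j$ be the arc from $p_{j-1}$ through $p_j$ to $p_{j+1}$, with indices modulo $4$, and put
\[
 a_j=\int_{\Gamma_j}\chi_j(f_1)\,\partial_sf_2\,ds .
\]
\begin{itemize}
\item[(C2)] $L<8$, $I_{-1}<\frac12$, and $|f_2|<2$. On $\Gamma_1$ we have $|f_2|<b$ where $f_1\le d$, and $|f_2|<b^3$ where $|f_1|\le d$.
\item[(C3)] $|a_1|>c_*b$, and $|a_j|>c_*$ for $j=2,3,4$.
\end{itemize}
These conditions are open in the $C^2$ topology. The point $p_1$ is the far end of the cavity, and the channel lies over $|f_1|\le d$.

\begin{prop}\label{prop:cavity}
There is $b_0=b_0(d,c_*)>0$ with the following property. If $0<b<b_0$ and the initial curve satisfies {\rm(C1)--(C3)}, then $T\le6b$ for each of the three flows.
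\end{prop}

\begin{proof}
Suppose that $T>6b$, where $b<\frac14$ is small. The constants $C$ below are independent of $b$ and of the curve.

\emph{Step 1: a priori bounds.} By Lemma \ref{lem:Q} and \eqref{Qdecay}, we have $0\le Q<\frac12$ and $Q_\tau\le-\|w\|^2$. Hence $0\le\gamma\le2\|w\|^2$, $|\mu|\le\|w\|^2$ and $\int\|w\|^2d\tau\le\frac12$. It follows that $L<8\sqrt e<16$. Write the normal velocity as $\kappa-h$, and put
\[
 D(t)=\int_0^th\,dt,\qquad\text{where}\quad h=\frac{2\pi+g}L>\frac13 .
\]
Then $t\le3D(t)$, and there is $t_1\le6b$ with $D(t_1)=2b$. Let $t\le t_1$. At a maximum point of $\pm f_2$ we have $\partial_t(\pm f_2)\le h$. Thus $|f_2|\le2+D$, and
\begin{equation}\label{height}
 |f_2|+D\le3 .
\end{equation}
By \eqref{deficit}, $\int_0^t\|w\|^2dt\le C$. Since $0\le g\le16h$, we obtain
\begin{equation}\label{swept}
 \int_0^t\!\int_0^L|\kappa-h|\,ds\,dt\le\int_0^t(2\pi\|w\|+g)\,dt
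 \le C\sqrt t+16D\le C\sqrt{D(t)} .
\end{equation}

Let $t^*>0$ be the supremum of the times $t\le t_1$ such that (C1) holds on $[0,t]$, with the $p_j$ depending smoothly on time. Put $\xi_j(t)=f_1(p_j(t),t)$ for $t<t^*$. Since $\chi_j(f_1)$ vanishes near the ends of $\Gamma_j$, integration by parts gives
\[
 \frac{da_j}{dt}=-\int_{\Gamma_j}\chi_j'(f_1)(\kappa-h)\,ds .
\]
On $\Gamma_j$ we have $|\chi_j(f_1)|\le\operatorname{dist}(\xi_j,[0,d])$. By \eqref{swept},
\begin{equation}\label{margin}
 16\operatorname{dist}(\xi_j(t),[0,d])\ge|a_j(t)|\ge|a_j(0)|-C\sqrt{D(t)}\qquad(t<t^*).
\end{equation}

\emph{Step 2: barriers.} Let $P(\xi,t)$ be the convolution of $4(\max\{\xi,0\}/d)^4$ with the heat kernel on $\mathbb{R}$. It is convex and non-decreasing in $\xi$, and
\[
 P(\xi,t)\ge P(\xi,0),\qquad P(0,t)=24d^{-4}t^2\le CD(t)^2 .
\]
Put
\[
 \Psi_1(\xi,t)=b^3+P(\xi,t)+P(-\xi,t),\qquad \Psi_2(\xi,t)=b+P(\xi,t).
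\]
We claim that
\begin{equation}\label{barrier}
 D(t)\le\Psi(\xi_1(t),t)\qquad\text{for }\Psi\in\{\Psi_1,\Psi_2\},\ t<t^* .
\end{equation}
Both functions satisfy $\Psi_t=\Psi_{\xi\xi}\ge0$, and $\Psi\ge4$ for $\xi\ge d$. By (C2), $|f_2|<\Psi(f_1,0)$ on $\Gamma_1$ at $t=0$.

Consider $\Phi=f_2+D-\Psi(f_1,t)$ on the arc from $p_1(t)$ to $p_2(t)$, for $0\le t\le t'<t^*$. Suppose that $\Phi-\delta t$ has a positive maximum for some $\delta>0$. It is not attained at $t=0$. It is not attained at $p_2$, by \eqref{height}. Nor is it attained at $p_1$, because $\partial_s\Phi=1$ there. So it is attained at a point where $\partial_sf_1>0$. Near this point the curve is a graph $f_2=U(f_1,t)$, and
\[
 U_t=\frac{U_{\xi\xi}}{1+U_\xi^2}-h\sqrt{1+U_\xi^2}.
\]
At the maximum $U_{\xi\xi}\le\Psi_{\xi\xi}$, and therefore
\[
 \delta\le U_t+h-\Psi_t\le\frac{\Psi_{\xi\xi}}{1+U_\xi^2}-\Psi_{\xi\xi}\le0,
\]
a contradiction. Hence $f_2+D\le\Psi(f_1,t)$ on this arc. Reflecting in the horizontal axis and reversing the orientation, we get in the same way $-f_2+D\le\Psi(f_1,t)$ on the arc from $p_4$ to $p_1$. The sum of the two inequalities at $p_1$ is \eqref{barrier}.

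\emph{Step 3: {\rm(C1)} persists up to $t_1$.} We first show that each $\xi_j(t)$ stays at a distance from $[0,d]$ which is bounded below by a positive number on $[0,t^*)$. For $j=2,3,4$ this follows from \eqref{margin}, (C3) and $D\le2b$, if $b$ is small. For $j=1$ it follows in the same way while $D\le c'b^2$, where $c'>0$ is a small constant independent of $b$. If $c'b^2\le D\le2b$ and $b$ is small, then
\[
 \Psi_1(0,t)\le b^3+CD^2\le\tfrac12D .
\]
Now \eqref{barrier} gives $\Psi_1(\xi_1(t),t)-\Psi_1(0,t)\ge\frac12c'b^2$. Since $\Psi_1$ is uniformly continuous on compact sets, $\xi_1(t)$ is again bounded away from $0$.

The solution is smooth near $t^*$, because $t^*\le t_1<T$. Take $t'<t^*$ close to $t^*$. At the four fixed parameter values $p_j(t')$, the function $f_1$ is alternately negative and greater than $d$ for all $t$ in a neighbourhood of $t^*$. So $\partial_sf_1$ has at least four zeros at $t^*$ and shortly afterwards. By Lemma \ref{lem:Sturm}, it has exactly four zeros at $t^*$, and they are simple. By the implicit function theorem they continue the $p_j(t)$ smoothly. Thus (C1) holds at $t^*$ and slightly beyond, and consequently $t^*=t_1$.

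\emph{Step 4: conclusion.} Let $t\to t_1$ in \eqref{barrier} with $\Psi=\Psi_2$. Since $\xi_1(t_1)<0$,
\[
 2b=D(t_1)\le b+P(0,t_1)\le b+Cb^2 .
\]
This is false for small $b$.
\end{proof}

\begin{thm}\label{thm:simple}
For every $\epsilon>0$ there is a non-empty set of smooth, simple, positively oriented closed curves, open in the $C^2$ topology, with the following properties. Each of the curves satisfies
\begin{equation}\label{almost}
 I_{-1}<\epsilon,\qquad \min_\Gamma\int_\Gamma\kappa\,ds>-\pi-\epsilon,
\end{equation}
where $\Gamma$ ranges over the subarcs. The solutions of {\rm(AP)}, {\rm(LP)} and {\rm(JP)} starting from it all blow up, with $T<\epsilon L(0)^2$.
\end{thm}

\begin{proof}
Take the open unit disc with centre $(3d-1,0)$ and cut it along the segment $[-2d,3d]\times\{0\}$. Round off the two corners at $(3d,0)$ symmetrically, by smooth convex arcs in $\{f_1>2d\}$, each of which has positive curvature at its only point with a vertical tangent. Fix a function $\rho:[-2d,\infty)\to[0,1)$ which equals $\sqrt{\xi+2d}$ near $-2d$, is smooth on $(-2d,\infty)$, is positive on $(-2d,-d)$, and vanishes on $[-d,\infty)$. For small $b$, remove the cavity
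\[
 \{-2d\le f_1\le-d,\ |f_2|\le b\rho(f_1)\}.
\]
The positively oriented boundary of the remaining domain is a smooth immersed curve $f^b$ with rotation number one. It runs twice over a segment of the horizontal axis, in opposite directions, and has no other multiple points.

This curve satisfies (C1), with $f^b(p_1)=(-2d,0)$. Its length and area tend to $2\pi$ and $\pi$ as $d$ and $b$ tend to zero. Fix $d$ so small that (C2), $L>1$ and $I_{-1}<\epsilon$ hold for all small $b$. By Green's formula, $|a_1|=2b\int_{-2d}^{-d}\chi_1'\rho\,d\xi$, while $|a_2|$, $|a_3|$, $|a_4|$ are positive and independent of $b$. So (C3) holds with $c_*$ independent of $b$.

Since $\rho'$ is bounded below, the tangent angle stays in $[-Cb,\pi+Cb]$ along the boundary of the cavity, where it starts at $\pi$ and ends at $0$. On the rest of the curve it is non-decreasing from $0$ to $3\pi$. Hence every subarc has total curvature at least $-\pi-2Cb$. Fix $b<\min\{b_0,\epsilon/6\}$ so small that \eqref{almost} holds. All smooth curves in a $C^2$-neighbourhood of $f^b$ then satisfy \eqref{almost}, $L>1$ and (C1)--(C3). By Proposition \ref{prop:cavity} they have $T<\epsilon L(0)^2$.

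As simple curves form an open set, it remains to find one in this neighbourhood. The arc of $f^b$ from $p_1$ to $p_3$ is embedded and lies in $\{f_2\ge0\}$, and the rest of $f^b$ is its mirror image. Let $\psi$ be a smooth function on the parameter circle which is odd under this symmetry and positive in the interior of the arc. For small $\delta>0$, the corresponding arc of $f^b+i\delta\psi$ is still embedded, and its interior lies in $\{f_2>0\}$. By symmetry, $f^b+i\delta\psi$ is simple.
\end{proof}

\section{Convergence of global solutions}\label{sec:global}

We return to general $n\ge1$. In this section constants may depend on the solution. We first find the leading term of the shape. The method, which uses the Dirichlet quotient to exclude faster than exponential decay, is classical; compare \cite{FS}.

\begin{lem}\label{lem:mode}
Let $w_0\in\cG\setminus\{0\}$ be smooth. There are an integer $m\ge n+1$, $\alpha_0>0$, $x_0\in\T$ and $\Lambda'>\Lambda=m^2-n^2$ such that, for every $r$,
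\[
 \|w(\tau)-\alpha_0e^{-\Lambda\tau}\cos m(\cdot-x_0)\|_r\le C_re^{-\Lambda'\tau}.
\]
\end{lem}

\begin{proof}
Define $\Lambda$ as the supremum of all $\sigma$ with $\|w(\tau)\|_1=O(e^{-\sigma\tau})$. By Proposition \ref{prop:global}, $\Lambda>0$, and \eqref{N} holds along the whole orbit with a suitable constant. The function $y=e^{-n^2\tau}w$ satisfies the hypotheses of Lemma \ref{lem:quotient} on $[0,\infty)$ with $\beta=C\|w\|_1$. Hence $\Lambda<\infty$.

Put $\Lambda_j=j^2-n^2$. Choose $\sigma\in(\Lambda,2\Lambda)$ such that $(\Lambda,\sigma]$ contains no $\Lambda_j$. Then $\|N(w)\|=O(e^{-\sigma\tau})$, and
\[
 \frac d{d\tau}\{e^{\Lambda_j\tau}\hat w(j)\}=e^{\Lambda_j\tau}\widehat{N(w)}(j).
\]
For the finitely many $j\ne0$ with $\Lambda_j<\sigma$, integration from $\tau$ to $\infty$ gives $\hat w(j)=\alpha_je^{-\Lambda_j\tau}+O(e^{-\sigma\tau})$, with $\alpha_{-j}=\overline{\alpha_j}$. On the remaining modes, $e^{\tau\cA}$ maps $H^0$ to $H^1$ with norm at most $C\tau^{-1/2}e^{-\sigma'\tau}$ for some $\sigma'>\sigma$. By Duhamel's formula these modes contribute $O(e^{-\sigma\tau})$ in $H^1$. Thus
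\[
 w=\sum_{j\ne0,\ \Lambda_j\le\Lambda}\alpha_je^{-\Lambda_j\tau}e^{ijx}+O(e^{-\sigma\tau})\quad\text{in }H^1 .
\]
By the definition of $\Lambda$, we have $\alpha_j=0$ when $\Lambda_j<\Lambda$, and the $\alpha_j$ do not all vanish. So $\Lambda=\Lambda_m$ and $\alpha_m\ne0$ for some $m\ge1$, and $m\ge n+1$ because $\Lambda>0$. This proves the assertion for $r=1$ with the exponent $\sigma$. The remainder is bounded in every $H^r$ by \eqref{smoothing}. Interpolation gives the assertion for all $r$ with any $\Lambda'\in(\Lambda,\sigma)$.
\end{proof}

By the \emph{number of vertices} of a closed curve we mean the number of sign changes of $\partial_s\kappa$, which may be infinite. We compare it with $m$ by Sturm's theorem, as is customary for scalar parabolic equations \cite{AF}.

\begin{thm}\label{thm:asymptotics}
Let $f$ be a global solution of {\rm(AP)}, {\rm(LP)} or {\rm(JP)}, parametrized as in \S~\ref{sec:flows}. Assume that the initial curve is smooth, has rotation number $n\ge1$, and is not an $n$-fold circle. Then there are an $n$-fold circle $f_\infty$ of length $L_\infty>0$, an integer $m\ge n+1$, $\alpha>0$, $x_0\in\T$ and
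\[
 \lambda'>\lambda=\frac{4\pi^2(m^2-n^2)}{L_\infty^2}
\]
such that, for every $r\in\mathbb{N}$ and $t\ge0$,
\begin{gather*}
 \|f(\cdot,t)-f_\infty\|_{C^r(\T)}\le C_re^{-\lambda t},\\
 \|\tilde\kappa(\cdot,t)-\alpha e^{-\lambda t}\cos m(\cdot-x_0)\|_{C^r(\T)}\le C_re^{-\lambda't}.
\end{gather*}
Moreover, $f(\cdot,t)$ has at least $2m$ vertices for every $t\ge0$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:mode} and \eqref{gamma}, $\gamma$ and $\mu$ are $O(e^{-2\Lambda\tau})$. Hence there are $\ell_\infty>0$ and $t_0\in\mathbb{R}$ with
\[
 \ell=\ell_\infty+O(e^{-2\Lambda\tau}),\qquad
 t=\ell_\infty^2\tau+t_0+O(e^{-2\Lambda\tau}).
\]
Put $L_\infty=2\pi\ell_\infty$, so that $\lambda=\Lambda/\ell_\infty^2$. Since $\tilde\kappa=w/\ell$, the second estimate follows from Lemma \ref{lem:mode}.

The functions $u$ and $v$ are $O(e^{-\Lambda\tau})$ in every $C^r$, and $e^{i\theta}$ is bounded in every $C^r$. Integrating \eqref{velocity} from $\tau$ to $\infty$, we obtain a limit $f_\infty$ and the first estimate. The limit has speed $\ell_\infty$ and shape $0$, so it is an $n$-fold circle.

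Finally, $e^{\Lambda\tau}w_x$ converges uniformly to $-m\alpha_0\sin m(x-x_0)$. So $w_x$ has at least $2m$ sign changes for all large $\tau$. By Lemma \ref{lem:Sturm}, this is true for all $\tau\ge0$.
\end{proof}

\begin{cor}\label{cor:vertices}
Suppose that a smooth closed curve with rotation number $n\ge1$ has fewer than $2n+2$ vertices and is not an $n$-fold circle. Then the solutions of {\rm(AP)}, {\rm(LP)} and, if $A\ne0$, {\rm(JP)} starting from it blow up.
\end{cor}

\begin{proof}
A global solution would have at least $2m\ge2n+2$ vertices at $t=0$.
\end{proof}

\begin{rem}
For every $n$, the corollary applies to some curves with $A>0$ and $I_{-1}>0$. Prescribe the curvature $-1$ on an arc of length $2\beta$, and $+1$ on an arc of length $2\beta+2\pi n$. If $\theta=0$ at the middle of the first arc, then $\int e^{i\theta}ds=4\sin\beta$. Mollify the periodic curvature with a narrow, even, non-negative kernel. The integral remains real by symmetry, and it vanishes for some $\beta$ near $\pi$. The resulting smooth closed curve has two vertices. It is $C^1$-close to an $(n+1)$-fold unit circle followed by a negatively oriented unit circle, so $A$ is close to $\pi n$ and $I_{-1}$ is close to $1-n^2/(n+2)^2$.
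\end{rem}

We end by showing that neither the range of $m$ in Theorem \ref{thm:asymptotics} nor the number $2n+2$ in Corollary \ref{cor:vertices} can be improved. The solutions below are rotationally symmetric, like those of \cite{WK,WLC,Mi}.

\begin{prop}
Let $m_0\ge n+1$ be an integer. For small $\epsilon>0$, the function $\epsilon\cos m_0x$ is the shape of a closed curve with exactly $2m_0$ vertices. Under each of the three flows it generates a global solution, for which $m=m_0$ in Theorem \ref{thm:asymptotics}.
\end{prop}

\begin{proof}
Put $\eta=\epsilon\cos m_0x\in\Pi'H^1$. Equation \eqref{LP} commutes with translations of $x$. By uniqueness, $w^\eta$ has period $2\pi/m_0$ in $x$, and so $\Pi w^\eta=0$. Hence $w^\eta(0)=\eta$, and $\eta\in\cG$ by Proposition \ref{prop:global} (i). The curve has $2m_0$ vertices, so $m\le m_0$ by Theorem \ref{thm:asymptotics}. By periodicity, $m$ is a multiple of $m_0$.
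\end{proof}

\end{document}
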